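\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[Recovering complex dynamics]{RECOVERING COMPLEX DYNAMICS FROM THE REAL PART}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We iterate a rational map and record only the real parts of the orbits. We show that the recorded system is measurably isomorphic to the original one, unless the Julia set lies in a vertical line. For polynomials we classify all orbits with equal real parts, and we find the optimal constants for generic reconstruction.
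\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An experiment rarely measures every variable of the system under study. Often it produces only a sequence of values of a single quantity, and one would like to know how much of the system can be rebuilt from this sequence. In this paper we answer that question for complex dynamics in one variable, when the measured quantity is the real part.

For generic smooth systems the answer was given by Takens, first for diffeomorphisms \cite{T1} and later for endomorphisms \cite{T2}.

\begin{theorem}[Takens]
Let $X$ be a compact manifold of dimension $m$. For a generic pair of smooth maps $\phi:X\to X$ and $h:X\to\R$, the numbers $h(x),h(\phi(x)),\dots,h(\phi^{2m}(x))$ determine the point $\phi^{2m}(x)$.
\end{theorem}

This says nothing about a given holomorphic map and a given function. Forn\ae ss and Peters \cite{FP} began the study of that situation, for polynomials and the real part. We use their notation, but allow rational maps.

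Throughout, $f:\PP\to\PP$ is a rational map of degree $d\ge2$ with Julia set $J$. We write $P$ instead of $f$ for a polynomial. Orbits are denoted by $z_n=x_n+iy_n=f^n(z)$ and $w_n=u_n+iv_n=f^n(w)$. We put $\re\infty=\infty$, and regard $\infty$ as a point of every line. Let
$$
\Phi(z)=(x_0,x_1,x_2,\dots),\qquad \Phi_N(z)=(x_0,\dots,x_N).
$$
We call $\Phi(z)$ the real orbit of $z$. Let $S=\Phi(\PP)$ and let $Q:S\to S$ be the shift, so that $Q\circ\Phi=\Phi\circ f$. For a polynomial, some $\Phi_N$ determines $\Phi$ by \cite[Lemma 1.2]{FP}, so $(S,Q)$ is the system considered there.

The ergodic theory of $f$ itself is described by the following result, see \cite{Br,FLM,Ly,Ma} and, for the last sentence, \cite{HH}.

\begin{theorem}[Brolin, Freire--Lopes--Ma\~n\'e, Lyubich, Heicklen--Hoffman]\label{classical}
The map $f$ has a unique invariant probability measure $\mu$ of maximal entropy $\log d$. It is ergodic and non-atomic, its support is $J$, and $f^*\mu=d\mu$. The system $(\PP,f,\mu)$ is isomorphic to the one-sided Bernoulli shift on $d$ equally likely symbols.
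\end{theorem}

Set $\nu=\Phi_*\mu$. The next theorem was proved in \cite{FP} when the leading coefficient satisfies $\re(a_di^d)\neq0$, and in general in \cite{Boc}.

\begin{theorem}[Forn\ae ss--Peters, Boc Thaler]\label{known}
Let $P$ be a polynomial whose Julia set is not contained in a vertical line. Then $\nu$ is ergodic, and is the unique measure of maximal entropy $\log d$ for $Q$.
\end{theorem}

Boc Thaler and Kuzman \cite{BK} proved an analogue for rational maps, with the distance to the origin in place of the real part. We show that the whole measurable system survives, and not only its entropy.

We call $f$ \emph{symmetric} if it commutes with the reflection $\sigma$ in some horizontal line. Then $z$ and $\sigma(z)$ have the same real orbit. Our main result is as follows.

\begin{theorem}\label{main}
Let $f$ be a rational map of degree $d\ge2$ whose Julia set is not contained in a vertical line. Then $(S,Q,\nu)$ is isomorphic to $(\PP,f,\mu)$, and $\nu$ is the unique measure of maximal entropy $\log d$ for $Q$.

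Moreover, $\Phi_2$ is injective on a set of full $\mu$-measure, so that $\Phi$ is itself an isomorphism, except in the following two cases.
\begin{enumerate}
\item[(a)] $f$ commutes with the reflection $\sigma$ in a horizontal line which does not contain $J$.
\item[(b)] $J$ lies in a Euclidean circle on which $f\circ\sigma=f$, where $\sigma$ is the reflection in the horizontal diameter.
\end{enumerate}
In these cases there is a set of full measure on which both $\Phi$ and $\Phi_2$ identify exactly the points $z$ and $\sigma(z)$.
\end{theorem}

The hypothesis is necessary, since otherwise $\nu$ is a point mass. The map $\Phi_2$ cannot be replaced by $\Phi_1$, see Example \ref{fold}. Case (b) does not occur for polynomials. The key step is a statement in which no measure appears.

\begin{theorem}\label{three}
For every $f$ there is a real algebraic curve $\Gamma\subset\C$ with the following property. If $z\in\C\setminus\Gamma$ and $\Phi_2(w)=\Phi_2(z)$, then either $w=z$, or $f$ is symmetric and $w=\sigma(z)$.
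\end{theorem}

For polynomials with $\re(a_di^d)\ne0$, and with the whole real orbit in place of its first three terms, this is contained in \cite[Section 3]{FP}. The proof there works near infinity. Ours is local, and adapts Darboux's proof of Lie's theorem on surfaces of double translation.

For polynomials we can also treat the orbits which stay in $\Gamma$. Boc Thaler \cite{Boc} showed that for each $P$ in a countable intersection of open dense sets there are $M$ and $N$ such that $\Phi_N(z)$ determines $z_M$. He asked whether this holds on an open dense set, whether $M$ can be bounded in terms of the degree, and what the lowest values of $M$ and $N$ are for generic polynomials. The next two theorems answer these questions.

\begin{theorem}\label{all}
For each $d\ge2$ there is an integer $M=M(d)$ with the following property. Let $P$ be any polynomial of degree $d$, and suppose that $\Phi_M(z)=\Phi_M(w)$. Then $\Phi(z)=\Phi(w)$, and one of the following holds.
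\begin{enumerate}
\item[(i)] $w_M=z_M$.
\item[(ii)] $P$ is symmetric and $w_M=\sigma(z_M)$.
\item[(iii)] $z_M$ and $w_M$ lie on a vertical line which $P$ maps into itself.
\item[(iv)] $z_M$ and $w_M$ are fixed points of $P^M$.
\end{enumerate}
\end{theorem}

As a consequence, we describe all non-atomic invariant measures on $S$ in Corollary \ref{measures}. Theorem \ref{all} fails for rational maps, see Example \ref{lattes}. Our proof gives no explicit value for $M(d)$, but in the generic case we obtain the exact constants.

\begin{theorem}\label{generic}
Let $d\ge2$. For all $P$ outside a proper real algebraic subset of the space of polynomials of degree $d$, the numbers $x_0,\dots,x_4$ determine $z_2$, for every $z\in\C$. Both constants are optimal in every degree:
\begin{enumerate}
\item[(1)] For a non-empty open set of $P$, the whole real orbit does not determine $z_1$.
\item[(2)] For a residual subset of a non-empty open set of $P$, there is no $n$ such that $x_0,\dots,x_3$ determine $z_n$.
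\end{enumerate}
\end{theorem}

The paper is arranged as follows. Section 2 contains elementary facts about the fibers of $\Phi$. We prove Theorem \ref{three} in Section 3, Theorem \ref{all} in Section 4 and Theorem \ref{generic} in Section 5. In Section 6 we study invariant measures, and Section 7 contains the proof of Theorem \ref{main}, which does not depend on Sections 4 and 5.

\section{Preliminary results}

We write $h^*(z)=\overline{h(\bar z)}$ for a meromorphic function $h$. A line is \emph{invariant} if $f$ maps it into itself. The first two lemmas are rational versions of \cite[Lemmas 2.1 and 3.9]{FP}.

\begin{lemma}\label{lines}
If $f(z+a)\equiv f(z)+b$, then $a=0$. Among all lines with a given direction, at most one is mapped into a line with that direction.
\end{lemma}

\begin{proof}
The non-constant rational function $f'$ has no period. If $f(L)\subset L'$, then $f$ semi-conjugates the reflection in $L$ to the reflection in $L'$. Two such pairs of parallel lines would give $f(z+a)\equiv f(z)+b$ with $a\ne0$.
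\end{proof}

In particular, the reflection $\sigma$ of a symmetric map is unique.

\begin{lemma}\label{fibers}
Suppose that the orbit of $z$ avoids $\infty$, and that $z$ is not on an invariant vertical line. Then at most $2d^2$ points have real orbit $\Phi(z)$.
\end{lemma}

\begin{proof}
Let $L_n$ be the vertical line through $z_n$. If $f(L_n)\not\subset L_{n+1}$, then $\re f(x_n+iy)-x_{n+1}$ is a non-zero rational function of $y$ of degree at most $2d$. So at most $2d$ points of $L_n$ have real part $x_{n+1}$ after one step. This gives the bound if it happens for $n=0$ or $n=1$. Otherwise $L_0=L_1$ by Lemma \ref{lines}, and $L_0$ is invariant.
\end{proof}

A real orbit containing $\infty$ has a finite fiber, and there are only countably many such orbits. Hence $\Phi$ has at most one infinite fiber, and outside a countable subset of $S$ the fibers have at most $2d^2$ points. By the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}, $\Phi$ maps Borel sets to Borel sets, and its finite fibers can be enumerated by Borel functions. In particular $S$ is a standard Borel space.

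Conjugation by $z\mapsto rz+b$, with $r>0$ and $b\in\C$, does not affect our statements. A polynomial can therefore be \emph{normalized} as
$$
P(z)=az^d+\mathcal O(z^{d-2}),\qquad |a|=1.
$$
A reflection commuting with $P$ then fixes $0$, the barycenter of the critical points. So $P$ is symmetric if and only if $P=P^*$, and the only possible invariant vertical line is $i\R$. Near infinity we have the B\"ottcher coordinate
$$
\psi(z)=z+\mathcal O(1/z),\qquad \psi\circ P=a\psi^d.
$$

\begin{lemma}\label{monomial}
Let $h\not\equiv0$ be a meromorphic germ at $0$ or $\infty$ with $h(as^D)=a'h(s)^D$, where $D\ge2$ and $|a|=|a'|=1$. Then $h(s)=\gamma s^m$ with $|\gamma|=1$.
\end{lemma}

\begin{proof}
We may work at $0$. Write $h=\gamma s^m(1+cs^j+\cdots)$. The leading terms give $|\gamma|=1$. If $c\neq0$, the second term has relative order $jD$ on the left and $j$ on the right, which is impossible.
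\end{proof}

\section{Mirrored Orbits}

As in \cite{FP}, we say that $w$ \emph{mirrors} $z$ if $w\ne z$ and $\Phi(w)=\Phi(z)$. In this section we show that on open sets a mirror can be detected after two steps.

Let $g=f^2$, and let $\mathcal D$ be $\C$ with the poles of $f$ and $g$ removed. The image of $\Phi_2$ is a surface of translation, that is, a sum of two complex curves. Lie showed that a surface which is such a sum in two different ways comes from the abelian integrals of a plane quartic. Steps 1 and 2 below are a version of Darboux's argument for this, see \cite[Chapter 4]{PP}. In Step 3 we use that both decompositions come from the same map.

\begin{lemma}\label{conformal}
Let $U\subset\mathcal D$ be a disk, and let $\phi:U\to\mathcal D$ be a real analytic map with $\Phi_2\circ\phi=\Phi_2$. Then $\phi$ is holomorphic or antiholomorphic.
\end{lemma}

\begin{proof}
Suppose that it is neither. We regard $t_1=z$ and $t_2=\bar z$ as independent complex variables. Then $t_3=\phi$ and $t_4=\bar\phi$ become holomorphic functions on a ball in $\C^2$, which we will shrink and move as needed. Put $(f_j,g_j)=(f,g)$ for $j=1,3$ and $(f_j,g_j)=(f^*,g^*)$ for $j=2,4$. Put
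$$
\epsilon_1=\epsilon_2=1,\quad\epsilon_3=\epsilon_4=-1,\qquad p_j=f_j'(t_j),\quad q_j=g_j'(t_j).
$$
Differentiating the hypothesis gives
\begin{equation}\label{abel}
\sum_j\epsilon_j\,dt_j=\sum_j\epsilon_jp_j\,dt_j=\sum_j\epsilon_jq_j\,dt_j=0.
\end{equation}

\emph{Step 1: coordinates.} Since $\phi_z\not\equiv0$ and $\phi_{\bar z}\not\equiv0$, we have $dt_j\wedge dt_k\not\equiv0$ for $j\neq k$, except possibly when $\{j,k\}=\{3,4\}$. As $f'$ is not constant, $dt_j\wedge dt_k\not\equiv0$ implies $p_j\not\equiv p_k$. The first two relations in \eqref{abel} give
$$
(p_2-p_1)\,dt_1\wedge dt_2=(p_4-p_3)\,dt_3\wedge dt_4,
$$
so the pair $\{3,4\}$ is no exception. We may thus assume that at every point the $dt_j$ are pairwise independent and the $p_j$ are distinct.

Define functions $\alpha,\beta$ by $q_j=\alpha p_j+\beta$ for $j=1,2$. By \eqref{abel} we have $\sum\epsilon_j(q_j-\alpha p_j-\beta)\,dt_j=0$, so the same equation holds for $j=3,4$. Differentiating it, we get
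\begin{equation}\label{shock}
e_j\,dt_j=p_j\,d\alpha+d\beta,\qquad e_j:=g_j''(t_j)-\alpha f_j''(t_j).
\end{equation}
Suppose that $e_1\equiv0$. Then $\alpha$ and $\beta$ depend only on $t_1$. Fixing $t_1$ and integrating in $t_2$, we find that $g^*(z)-\alpha f^*(z)-\beta z$ is constant. This is impossible because $d^2>d+1$. Likewise $e_2\not\equiv0$. By \eqref{shock} we may therefore use $(\alpha,\beta)$ as coordinates, and then
$$
\epsilon_j\,dt_j=c_j(p_j\,d\alpha+d\beta),\qquad c_j:=\epsilon_j\,\partial t_j/\partial\beta\ne0.
$$
The first two relations in \eqref{abel} now read
\begin{equation}\label{moments}
\sum c_j=\sum c_jp_j=\sum c_jp_j^2=0.
\end{equation}

\emph{Step 2: an algebraic curve.} Let $G(p,\alpha,\beta)=\sum_jc_j/(p-p_j)$. Since $p_j$ is a function of $t_j$, for each fixed large $p$ the form
$$
\sum_j\frac{\epsilon_j\,dt_j}{p-p_j}=G\cdot(p\,d\alpha+d\beta)
$$
is closed. Here the equality uses $\sum c_j=0$. Hence $G_\alpha=pG_\beta$.

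As a function of $p$, $G$ has four simple poles, and by \eqref{moments} it is $\mathcal O(p^{-4})$ at infinity. So $H=1/G$ is a polynomial $\sum_{k=0}^4h_k(\alpha,\beta)p^k$, and $H_\alpha=pH_\beta$. If we put $h_k=0$ for all other integers $k$, this says that $\partial_\alpha h_k=\partial_\beta h_{k-1}$ for all $k$. It follows that $\partial_\alpha^5h_k=\partial_\beta^5h_k=0$, so $H$ is a polynomial in all three variables. Using $H_\alpha=pH_\beta$ once more we obtain
$$
H(p,\alpha,\beta)=F(p,\alpha p+\beta),\qquad\text{where } F(p,q):=H(p,0,q).
$$

\emph{Step 3: the contradiction.} At $p=p_j$ we have $H=0$ and $H_p=1/c_j$. Differentiate $H(p_j,\alpha,\beta)=0$ with respect to $\beta$. Since $\partial p_j/\partial\beta=\epsilon_jc_jf_j''(t_j)$, the result is
$$
F_q(p_j,q_j)=-\epsilon_jf_j''(t_j).
$$
Taking $j=1$, the rational function $F_q(f',g')$ equals $-f''$. Taking $j=3$, it equals $f''$. So $f''\equiv0$, which contradicts $d\geq2$.
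\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Let $X$ be the set of $(z,w)\in\mathcal D^2$ such that $\Phi_2(z)=\Phi_2(w)$, $w\neq z$ and, if $f$ is symmetric, $w\neq\sigma(z)$. Its projection $Y$ to the first factor is semi-algebraic. If $Y$ has no interior, then $Y$ and the finite set $\C\setminus\mathcal D$ lie in a real algebraic curve, and we are done.

Otherwise the projection has a semi-algebraic section $z\mapsto(z,\phi(z))$, and $\phi$ is real analytic on some disk in $Y$, see \cite{BCR}. We apply Lemma \ref{conformal}. Recall that two holomorphic functions with equal real parts differ by an imaginary constant.

If $\phi$ is holomorphic, then $\phi(z)=z+ia$ and $f(z+ia)=f(z)+ib$. By Lemma \ref{lines}, $\phi$ is the identity, which was excluded.

If $\phi$ is antiholomorphic, then there are reflections $\sigma_0,\sigma_1,\sigma_2$ in horizontal lines with $f^j\circ\phi=\sigma_j\circ f^j$ for $j=0,1,2$. Thus $\phi=\sigma_0$, and
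$$
f\circ\sigma_0=\sigma_1\circ f,\qquad f\circ\sigma_1=\sigma_2\circ f.
$$
So $f$ maps the axes of $\sigma_0$ and $\sigma_1$ into horizontal lines, and $\sigma_0=\sigma_1$ by Lemma \ref{lines}. Hence $f$ is symmetric and $\phi=\sigma$, which was also excluded.
\end{proof}

Two real parts are not enough.

\begin{example}\label{fold}
Given any $f$, choose a point $p$ with $f'(p)\in\R$ and $f''(p)\neq0$. Only finitely many reflections commute with $f$. After conjugating by a rotation, we may therefore assume that $f$ is not symmetric and that $\re f''(p)\ne0$. At $p$ we have $\partial x_1/\partial y=0$ and $\partial^2x_1/\partial y^2\neq0$, so $\Phi_1$ has a fold. Thus $\Phi_1$ is invariant under a non-trivial real analytic involution near $p$, and Theorem \ref{three} fails for $\Phi_1$. If $f$ is a Latt\`es map, then $\mu$ is equivalent to area, and $\Phi_1$ is not injective on any set of full measure.
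\end{example}

\section{Mirrors of Polynomials}

In this section $P$ is a normalized polynomial. We associate to a pair $(z,w)$ the point $(z,\bar z,w,\bar w)\in\C^4$, on which the dynamics is given by
$$
T(t_1,t_2,t_3,t_4)=(P(t_1),P^*(t_2),P(t_3),P^*(t_4)).
$$
Periodic subvarieties of such maps were studied in general by Medvedev and Scanlon \cite{MS}. The case that we need can be handled directly.

\begin{lemma}\label{curves}
Let $V\subset\{t_1+t_2=t_3+t_4\}$ be an irreducible algebraic curve on which no coordinate is constant. If $T^k(V)=V$ for some $k\ge1$, then one of the equations $t_1=t_3$, $t_1=t_4$, $t_1=-t_2$ holds on $V$.
\end{lemma}

\begin{proof}
The $t_j$ are meromorphic functions on the compact Riemann surface of $V$, and $T^k$ induces a self-map $R$ of this surface, of degree $D=d^k$. The set $\Pi$ of all poles of the $t_j$ is finite and non-empty, and $R^{-1}(\Pi)=\Pi$. So $R$ permutes $\Pi$ and is totally ramified there. By the Riemann--Hurwitz formula the surface is a sphere and $\#\Pi\le2$. After doubling $k$ and choosing a coordinate $s$, either $\Pi=\{\infty\}$ and $R$ is a monic polynomial, or $\Pi=\{0,\infty\}$ and $R(s)=s^D$. Put $\psi_j=\psi$ for $j=1,3$ and $\psi_j=\psi^*$ for $j=2,4$.

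Suppose that $\Pi=\{\infty\}$, and let $\psi_R$ be the B\"ottcher coordinate of $R$. Lemma \ref{monomial}, applied to $\psi_j\circ t_j\circ\psi_R^{-1}$, gives $\psi_j\circ t_j=\gamma_j\psi_R^{m_j}$ with $|\gamma_j|=1$. Since $t_j$ is a polynomial and $\psi_j\circ t_j-t_j\to0$ at infinity, we get
\begin{equation}\label{form1}
t_j=\gamma_jE_{m_j},
\end{equation}
where $E_m$ is the polynomial part of $\psi_R^m$. It has degree $m$.

Suppose that $\Pi=\{0,\infty\}$, and let $\chi=\psi^{-1}=\xi+\mathcal O(1/\xi)$. Applying Lemma \ref{monomial} at a pole of $t_j$, we get $t_j=\psi_j^{-1}(\gamma_js^{m_j})$ with $|\gamma_j|=1$ and $m_j\ne0$. Since $t_1$ is a Laurent polynomial, so is $\chi$. If $\chi(\xi)=\xi$, then \eqref{form1} holds with $E_m=s^m$. Otherwise $\chi$ has a pole at $0$, of order $l$ say. Since $P(\chi(\xi))=\chi(a\xi^d)$, Lemma \ref{monomial} shows that $\psi\circ\chi=b\xi^{-l}$ near $0$, with $|b|=1$. So $\chi(\xi)=\chi(b\xi^{-l})$. Comparing degrees we find $l=1$ and $\chi(\xi)=\xi+b/\xi$. By the symmetry $\xi\mapsto b/\xi$ we can take all $m_j>0$, and then
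\begin{equation}\label{form2}
t_j=\gamma_js^{m_j}+b_j\bar\gamma_js^{-m_j},\qquad b_1=b_3=b,\quad b_2=b_4=\bar b.
\end{equation}

We now use the relation $t_1+t_2=t_3+t_4$. In both \eqref{form1} and \eqref{form2}, the functions belonging to different values of $m$ lie in linearly independent subspaces. Hence, if the $m_j$ are not all equal, the four terms cancel in two pairs and we are done.

If the $m_j$ are all equal, then $\gamma_1+\gamma_2=\gamma_3+\gamma_4$. Two pairs of unit vectors with the same non-zero sum agree up to order. So $\gamma_1$ equals $\gamma_3$, $\gamma_4$ or $-\gamma_2$. This proves the lemma in case \eqref{form1}, and in case \eqref{form2} when $b$ is real. If $b$ is not real, the coefficients of the negative power give the further relation $\bar b\gamma_1+b\gamma_2=\bar b\gamma_3+b\gamma_4$. Then $\gamma_1=\gamma_3$, so $t_1=t_3$.
\end{proof}

\begin{lemma}\label{eventually}
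Let $z,w\in\C$ have the same real orbit. Then one of the alternatives in Theorem \ref{all} holds for some $M$, which may depend on $P$, $z$ and $w$.
\end{lemma}

\begin{proof}
Suppose not. Then $z_n\neq w_n$ for all $n$, and by Theorem \ref{three} all $z_n$ and $w_n$ lie in $\Gamma$. The points $z,w$ are not both preperiodic. If only one of them were, some $z_n$ and $w_n$ would lie in an infinite fiber of $\Phi$, and (iii) would hold by Lemma \ref{fibers}. So both orbits are infinite.

Put $\pi_n=(z_n,\bar z_n,w_n,\bar w_n)$. The Zariski closures of the sets $\{\pi_j\}_{j\ge n}$ decrease with $n$, so they stabilize at some $Z\subset\{t_1+t_2=t_3+t_4\}$. As $T$ is a finite map, $T(Z)=Z$ and $T$ permutes the components of $Z$, preserving dimension. Each component $V$ contains infinitely many $\pi_j$, so no coordinate is constant on $V$.

Also $Z\subset\Gamma'\times\Gamma'$, where $\Gamma'\subset\C^2$ is the complexification of $\Gamma$. If $\dim V=2$, then each $T^n(V)$ is a product of two curves, and the equation $t_1+t_2=t_3+t_4$ forces $t_1+t_2$ to be constant on it. All $z_j$ with $\pi_j\in V$ then have the same real orbit, which again gives (iii). So every component is a curve. By Lemma \ref{curves}, for every large $n$ we have
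$$
w_n=\bar z_n\qquad\text{or}\qquad x_n=0.
$$

If the first equation holds for infinitely many pairs of consecutive $n$, then $P=P^*$ and we have (ii). If the second one does, then $P(i\R)\subset i\R$ and we have (iii). So the two equations eventually alternate, and $P^2(i\R)\subset i\R$. Then $P^2$ commutes with $z\mapsto-\bar z$, and hence so does its B\"ottcher coordinate $\psi$. Thus $-i\psi(iy)$ is a Laurent series in $y$ with real coefficients. Since $P$ is the polynomial part of $a\psi^d$, it maps $i\R$ into the line $ai^d\R$. When $x_n=0$, this line contains the distinct points $z_{n+1}$ and $w_{n+1}$, so it is vertical. Hence $i\R$ is invariant and (iii) holds, a contradiction.
\end{proof}

The uniform bound follows by a chain argument like one used in \cite{Boc}, applied to all polynomials at once.

\begin{proof}[Proof of Theorem \ref{all}]
The normalized polynomials of degree $d$ form a real algebraic set. Let $\mathcal X$ be the set of triples $(P,z,w)$, with $z,w\in\C$, such that $x_n=u_n$ for all $n$. By the Hilbert basis theorem it is defined by the equations with $n\le N$, for some $N=N(d)$.

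Let $\mathcal Y_m$ be the set of triples for which one of the following holds: $z_m=w_m$; or $P=P^*$ and $w_m=\bar z_m$; or $P(i\R)\subset i\R$ and $x_m=u_m=0$; or $z_m$ and $w_m$ are fixed by $P^{m!}$. These are real algebraic sets. They increase with $m$, and by Lemma \ref{eventually} they cover $\mathcal X$.

A proper algebraic subset of an irreducible real algebraic set has smaller dimension, so countably many such subsets cannot cover it. Hence each of the finitely many components of $\mathcal X$ lies in some $\mathcal Y_m$. Thus $\mathcal X\subset\mathcal Y_m$ for some $m\ge N$, and we take $M=m!$.
\end{proof}

Rational maps can have further curves of mirrors.

\begin{example}\label{lattes}
Let $A$ be an elliptic function for the lattice $\mathbb Z[i]$ whose only poles are simple poles at $p=1/3$ and $q=i/3$, with residues $i$ and $-i$. Its fibers are the pairs $\{t,p+q-t\}$. Since $4(p+q)\equiv p+q$, there is a Latt\`es map $f$ with $f(A(t))=A(4t)$.

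In $A+A^*$ the poles at $p$ cancel. What remains are simple poles at $\pm q$ with opposite residues, so $A+A^*$ is even and non-constant. Hence $A(t)$ and $A(-t)$ have the same real orbit for every real irrational $t$. On the other hand $A(-t)$ has a pole at $-p$, where $A$ and $A^*$ are regular. So it is equal neither to $A(t)$ nor to $A^*(t)$ plus a constant. It follows that, for all but countably many real $t$, none of (i)--(iv) holds for any $M$.
\end{example}

\section{Generic Polynomials}

For a polynomial $P$ and a pair $(z,w)$ we put $\delta_j=z_j-w_j$ and $r_j=\delta_{j+1}/\delta_j$. The $r_j$ are divided differences of $P$, so they are polynomials in $z$, $w$ and the coefficients. They are unchanged by affine conjugation.

For $P(z)=z^2+c$ we have
\begin{equation}\label{quad}
r_j=z_j+w_j,\qquad 2r_{j+1}=r_j^2+\delta_j^2+4c.
\end{equation}
Subtracting two consecutive equations gives
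\begin{equation}\label{quad2}
\kappa_j:=2r_{j+2}-r_{j+1}^2-2r_{j+1}+r_j^2=(r_j^2-1)\delta_j^2.
\end{equation}

In the next two lemmas $d\geq3$ and $(z,w)=(1,-1)$. We let $P$ vary in the space $\C^{d+1}$ of polynomials of degree at most $d$, and we study the polynomial map
$$
\Psi=(\delta_1,\delta_2,\delta_3,\delta_4):\C^{d+1}\to\C^4.
$$

\begin{lemma}\label{rank4}
The generic rank of $\Psi$ is $4$.
\end{lemma}

\begin{proof}
It suffices to show that the Zariski closure $Z$ of the image of $(r_0,\dots,r_3)$ is $\C^4$. By affine invariance we may use any pair $z\ne w$. By \eqref{quad} and \eqref{quad2}, the quadratic polynomials realize all generic triples $(r_0,r_1,r_2)$, and they satisfy
$$
(r_0^2-1)\kappa_1=r_0^2(r_1^2-1)\kappa_0.
$$
So $Z$ meets this hypersurface in a set of dimension $3$. For $P(z)=z^3$, $w=0$ and $s=z^2$ we get the point $(s,s^3,s^9,s^{27})$ of $Z$. Here the left side of the equation has degree $29$ in $s$, and the right side has degree $17$. So the irreducible variety $Z$ is not contained in the hypersurface, and $\dim Z=4$.
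\end{proof}

\begin{lemma}\label{rank2}
On every irreducible hypersurface $Y\not\subset\{\delta_2=0\}$, the generic rank of $\Psi$ is at least $2$.
\end{lemma}

\begin{proof}
Suppose first that $Y$ is one of the five hyperplanes $z_1=\pm1$, $w_1=\pm1$, $z_1=-w_1$. Then $\delta_1$ is not constant on $Y$. Adding $t(\zeta^3-\zeta)$ to $P(\zeta)$ preserves $z_1$ and $w_1$, and changes $\delta_2$ by $t(z_1^3-z_1-w_1^3+w_1)$. This does not vanish identically on $Y$, so $(\delta_1,\delta_2)$ has generic rank $2$.

Let $W$ be the complement of these hyperplanes and of $\{\delta_2=0\}$. Any other $Y$ meets $W$ and has dimension $d$. So it is enough to show that the fibers of $\Psi|_W$ have dimension at most $d-2$.

On $W$ the points $1,-1,z_1,w_1$ are distinct. By Lagrange interpolation $(\delta_1,\delta_2)$ is a submersion, with fibers of dimension $d-1$. Given $P\in W$, choose $h$ of degree exactly $d$ with $h(\pm1)=0$ and $h(z_1)=h(w_1)=1$. For $d=3$ this is possible because $z_1^2\ne w_1^2$, so that no quadratic polynomial takes these values. The line $P+th$ stays in $W$ and in one fiber of $(\delta_1,\delta_2)$. Along this line
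$$
\delta_3=(P+th)(z_2+t)-(P+th)(w_2+t),
$$
where $z_2,w_2$ are computed for $P$. Since $z_2\neq w_2$, this is a polynomial of degree exactly $d$ in $t$. So $\delta_3$ is nowhere locally constant on the fibers of $(\delta_1,\delta_2)$, which gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Call $P$ \emph{bad} if there is a pair with $\Phi_4(z)=\Phi_4(w)$ and $z_2\neq w_2$. The bad polynomials form a semi-algebraic set. We have to show that its real dimension is less than $2d+2$.

Let $d\ge3$, and put $B=\Psi^{-1}(\R^4)\setminus\{\delta_2=0\}$. Suppose that $\Psi$ has generic rank $r$ on an irreducible variety $Y$. Outside a proper subvariety, $Y$ is smooth and $r$ of the $\delta_j$ form a submersion. There $B\cap Y$ has real dimension at most $2\dim_\C Y-r$. We apply this to $\C^{d+1}$, and then to the hypersurfaces which are left over. By Lemmas \ref{rank4} and \ref{rank2} we get the bound $2d-2$ in both steps. What remains has complex dimension at most $d-1$. Hence $\dim_\R B\le2d-2$.

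A bad polynomial is conjugate to an element of $B$, by the affine map which sends $(z,w)$ to $(1,-1)$. The pairs with $\re z=\re w$ depend on three real parameters. So the bad set has dimension at most $2d+1$.

Let $d=2$. The map $z\mapsto az+b/2$ conjugates $P=az^2+bz+b'$ to $z^2+c$, and we use $(a,b,c)$ as parameters. Suppose that $P$ is bad and $c\notin\R$. In the new coordinate $\delta_0^2\in a^2\R$. The numbers $r_0,r_1,r_2$ are real, and either $r_2=0$ or $r_3$ is real. By \eqref{quad}, $\delta_0^2$ is not real, so \eqref{quad2} gives $r_0^2=1$ and $\kappa_0=0$. If $r_2=0$, this says that $r_1^2+2r_1=1$. If $r_3$ is real, then \eqref{quad2} with $j=1$ gives $r_1^2=1$. Hence
$$
2r_1-1-4c\in a^2\R\qquad\text{for some }r_1\in\{\pm1,\,-1\pm\sqrt2\}.
$$
This is a non-trivial real algebraic condition on $(a,c)$.

It remains to prove (1) and (2). We rotate the plane so that the vertical direction becomes $e^{i\pi/4}\R$, and start with $P_0(z)=z^2+c$. For this map $(r_0,\delta_0^2)$ are local coordinates on the space of pairs $z\ne w$. The two real equations
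\begin{equation}\label{two}
\re\delta_0^2=0,\qquad\im r_0=0
\end{equation}
say that $\delta_0^2=i\tau$ and that $\tau,r_0$ are real. When $\tau>0$, the differences $\delta_0$ and $\delta_1$ are vertical. In each case we add two more real equations and find a non-degenerate solution. By the implicit function theorem it persists, real analytically, for all $P$ in a ball around $P_0$ in $\C^{d+1}$. The polynomials of degree exactly $d$ are open and dense in this ball.

For (1) we take $c=-1-i$ and add the equation $r_1=0$. By \eqref{quad} it reads $r_0^2+i\tau=4+4i$, with non-degenerate solution $(r_0,\tau)=(2,4)$. The resulting pairs have the same real orbit, with $z_1\ne w_1$ and $z_2=w_2$.

For (2) we take $c=\lambda-i$, with $\lambda$ real and transcendental, and add the equations $\im r_1=\im r_2=0$. Given \eqref{two}, they reduce successively to $\tau=4$ and $r_0^2\tau=4$, with non-degenerate solution $(r_0,\tau)=(1,4)$. The resulting pairs satisfy $\Phi_3(z)=\Phi_3(w)$. For $P_0$ the points $z,w$ are algebraic numbers which do not depend on $\lambda$. For $n\ge1$, $r_n=z_n+w_n$ is then a polynomial in $\lambda$ with algebraic coefficients and leading term $2\lambda^{2^{n-1}}$. So no $r_n$ vanishes. Hence each $\delta_n$ is a real analytic function on the ball which is not identically zero. On a residual set we have $\delta_n\neq0$ for all $n$.
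\end{proof}

\section{Metric Entropy}

We return to rational maps. All measures are Borel probability measures, unless stated otherwise. The first lemma is a special case of a result in \cite{BK}, and we include a short proof. It rests on a theorem of Bergweiler and Eremenko \cite[Theorem 2]{BE}: if a non-empty relatively open subset of $J$ lies in a smooth curve, then $J$ lies in a circle or a line.

\begin{lemma}\label{nomass}
If $J$ is not contained in a circle or a line, then $\mu$ gives no mass to real algebraic curves.
\end{lemma}

\begin{proof}
Suppose that an irreducible real algebraic curve has positive mass. Let $C$ be obtained from it by removing the countably many points whose orbits meet $\infty$. By Poincar\'e recurrence, $C\cap f^{-k}(C)$ has positive mass for some $k\ge1$, and so it is infinite. By irreducibility $f^k(C)\subset C$. The set $C\cup\dots\cup f^{k-1}(C)$ is forward invariant, so it has full measure by ergodicity. It lies in a real algebraic curve, which therefore contains $J\cap\C$. Since $J$ is infinite, it contains a smooth point of this curve. This contradicts the theorem just quoted.
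\end{proof}

The next lemma is a variant of \cite[Lemma 5.6]{FP}, which does not need compactness of $S$ or continuity of $\Phi$.

\begin{lemma}\label{lift}
Every non-atomic $Q$-invariant measure $\rho$ on $S$ is the push-forward of an $f$-invariant measure on $\PP$.
\end{lemma}

\begin{proof}
For $\rho$-almost every $s$ the fiber $\Phi^{-1}(s)$ has at most $2d^2$ points. So
$$
m(E)=\int\#\big(E\cap\Phi^{-1}(s)\big)\,d\rho(s)
$$
defines a finite positive measure on $\PP$. Let $\mathcal L$ be the set of all $\lambda$ with $\Phi_*\lambda=\rho$. It is not empty, since we can distribute the mass evenly over each fiber. Every $\lambda\in\mathcal L$ satisfies $\lambda(E)\le\rho(\Phi(E))\le m(E)$. Passing to densities, $\mathcal L$ becomes a closed, bounded, convex subset of $L^2(m)$, and hence is weakly compact.

On $\mathcal L$ the weak topology is that of convergence on each Borel set. So $f_*$ is a continuous affine map of $\mathcal L$ into itself. It has a fixed point by the Markov--Kakutani theorem.
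\end{proof}

\begin{corollary}\label{unique}
Every $Q$-invariant measure $\rho\neq\nu$ has entropy less than $\log d$.
\end{corollary}

\begin{proof}
The atomic part of $\rho$ is invariant and is carried by periodic points, so it has entropy $0$. The normalized non-atomic part is a factor of an $f$-invariant measure $\lambda$, by Lemma \ref{lift}. Its entropy is at most $h_\lambda(f)\le\log d$. Entropy is affine, so $h_\rho(Q)\geq\log d$ implies that there are no atoms and that $\lambda=\mu$. Then $\rho=\nu$.
\end{proof}

For polynomials, Theorem \ref{all} allows us to compare all invariant measures.

\begin{corollary}\label{measures}
Let $P$ be any polynomial of degree $d\ge2$. Let $\Omega$ be the set of points in $\C$ which are not preperiodic and whose orbits do not meet an invariant vertical line. If $P$ is symmetric, identify $z$ with $\sigma(z)$ in $\Omega$. Then $\Phi_*$ is a bijection from the invariant measures on $\Omega$ to the non-atomic invariant measures on $S$. Corresponding measures have isomorphic natural extensions, and in particular equal entropy.
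\end{corollary}

\begin{proof}
By Theorem \ref{all} there is a map $\Theta:\Phi(\Omega)\to\Omega$ with
$$
\Theta\circ\Phi=P^M,\qquad\Phi\circ\Theta=Q^M,\qquad\Theta\circ Q=P\circ\Theta.
$$
It is Borel, because $\Phi$ preserves Borel sets. So $\Phi_*$ and $\Theta_*$ are inverse bijections between the invariant measures on $\Omega$ and on $\Phi(\Omega)$. On natural extensions $P^M$ and $Q^M$ become invertible, and hence so does $\Phi$.

The set $\Omega$ has no periodic points. Thus neither has $\Phi(\Omega)$, and its invariant measures are non-atomic. Finally, every point of $S\setminus\Phi(\Omega)$ eventually lands in one fixed countable set. So $S\setminus\Phi(\Omega)$ is a null set for each non-atomic invariant measure.
\end{proof}

For symmetric maps we will need the following result of Hoffman and Rudolph \cite{HR}. It combines their Lemmas 2.3 and 2.5, on tree adapted factors, with their characterization of the one-sided shift by the tree very weak Bernoulli property.

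\begin{theorem}[Hoffman--Rudolph]\label{HR}
Let $(X,F,\lambda)$ be isomorphic to the one-sided Bernoulli shift on $d$ equally likely symbols. Let $\pi$ be a factor map from $X$ onto an endomorphism of a Lebesgue space. If $\pi$ is injective on $F^{-1}(x)$ for almost every $x$, then the factor is isomorphic to the same shift.
\end{theorem}

\section{Proof of Theorem \ref{main}}

We recall the statement, and then put the pieces together.

\medskip

\noindent{\bf Theorem \ref{main}.} \emph{Suppose that $J$ is not contained in a vertical line. Then $(S,Q,\nu)$ is isomorphic to $(\PP,f,\mu)$, and $\nu$ is the unique measure of maximal entropy $\log d$. On a set of full measure, $\Phi$ and $\Phi_2$ identify exactly $z$ and $\sigma(z)$ in cases (a) and (b), and are injective in all other cases.}

\medskip

\begin{proof}
We first determine the fibers. In cases (a) and (b) it is clear that $\Phi(\sigma(z))=\Phi(z)$ for $z\in J$.

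Suppose that $J$ is not contained in a circle or a line. Then (b) does not hold, and (a) holds exactly when $f$ is symmetric. By Lemma \ref{nomass} the set $\C\setminus\Gamma$ has full measure, and Theorem \ref{three} gives the claim.

Suppose that $J$ lies in a line, which by hypothesis is not vertical. Then $x_0$ is already injective on $J$. If $f$ is symmetric, then $\sigma$ preserves $J$, so the line is the axis of $\sigma$. Thus neither (a) nor (b) holds.

Suppose that $J$ lies in a Euclidean circle, which we may take to be the unit circle. The only reflection in a horizontal line which can preserve $J$ is $\sigma(z)=\bar z$. If $z\ne w$ are points of $J$ with $\Phi_1(z)=\Phi_1(w)$, then $w=\bar z=1/z$, and
$$
f(1/z)=1/f(z)\qquad\text{or}\qquad f(1/z)=f(z).
$$
If the first equation is an identity, then $f=f^*$ on $J$, hence everywhere, and we are in case (a). If the second is an identity, we are in case (b). Otherwise both have finitely many solutions, and $\Phi_1$ is injective on $J$ outside a finite set. This completes the description of the fibers.

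Next we prove that the two systems are isomorphic. Outside cases (a) and (b), $\Phi$ is an injective Borel map on a set of full measure, so it is an isomorphism.

In case (a), the axis of $\sigma$ has measure zero. This follows from Lemma \ref{nomass}, or, when $J$ lies in a Euclidean circle, from the fact that the axis meets $J$ in at most two points. Since $f^*\mu=d\mu$, images of null sets are null. So for almost every $z$ we have $\sigma(z)\neq z$, and all of $f^{-1}(z)$ lies in the set where the fibers were determined. If two distinct preimages of such a point $z$ had the same real orbit, they would be exchanged by $\sigma$, and then $\sigma(z)=z$. So $\Phi$ is injective on $f^{-1}(z)$. By Theorems \ref{classical} and \ref{HR}, both systems are isomorphic to the one-sided Bernoulli shift on $d$ symbols.

In case (b), we again take the unit circle. Then $f(1/z)=f(z)$, so $f=h\circ\pi$, where $h$ is rational and $\pi(z)=(z+1/z)/2$. The rational map $\tilde f=\pi\circ h$ has degree $d$, and
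$$
\pi\circ f=\tilde f\circ\pi,\qquad h\circ\tilde f=f\circ h,\qquad h_*(\pi_*\mu)=\mu.
$$
Thus $\pi_*\mu$ is $\tilde f$-invariant and has $(f,\mu)$ as a factor. It is therefore the measure of maximal entropy of $\tilde f$. On $J$ we have $\pi(z)=\re z$, and hence $x_n=\tilde f^n(x_0)$. So $(S,Q,\nu)$ is isomorphic to $(\PP,\tilde f,\pi_*\mu)$. Applying Theorem \ref{classical} to $f$ and to $\tilde f$ gives the isomorphism.

In all cases it follows that $\nu$ is ergodic and has entropy $\log d$. By Corollary \ref{unique}, every other invariant measure on $S$ has smaller entropy.
\end{proof}

\end{document}
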